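\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ge}{\Gamma_{\rm eff}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}

\title{\textbf{A sum rule at every time for density waves in surface diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In an interacting adlayer a sum rule fixes the initial slope of the intermediate
scattering function, and a hierarchy of closed forms approaches the later decay
from below. Both results are strengthened here, with no assumption on the
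equilibrium correlations, so that critical and ordered adlayers are included. For
jump rates of finite range, the change of the density correlation after a time $t$
has a Gaussian tail in the distance, of width proportional to $\sqrt t$. The slope
of the decay is therefore, at every time, the value given by the sum rule times a
factor which varies with the wavevector only on the scale $t^{-1/2}$. The hierarchy
is shown to converge geometrically, with an explicit error, for all summable
interactions, the dipolar one included. The earlier argument for convergence
assumed a finite range and relied on a bounded relaxation spectrum, which is shown
to fail. A second hierarchy, built on clusters of radius $m$, is accurate up to
times of order $m^2$, apart from a logarithm. The measured slope gives the effective
hop rate and the long-wavelength memory with explicit errors, whether or not the
dynamics is of gradient type.
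\end{abstract}

\section{Introduction}
\label{sec:intro}

The rate at which an adparticle jumps is set by the occupations around it. The
equilibrium of the adlayer need not be local in the same way: near an ordering
transition its correlations extend over arbitrary distances, and the static
structure factor $F(\K)$ develops arbitrarily sharp peaks. A coherent probe sees
both aspects in the intermediate scattering function $I(\K,t)$, which starts at
$F(\K)$ and decays as the adparticles jump.

Miret-Art\'es~\cite{MA} separated the two at the start of the decay. For every
reversible lattice gas the local rate $\Omega(\K)$ obeys the sum rule
\begin{equation}
-\partial_tI(\K,t)\big|_{t=0}\;=\;\Omega(\K)F(\K)\;=\;\Ge\,[1-f_\K],
\label{eq:sumrule}
\end{equation}
with $\Ge$ the effective hop rate and $f_\K$ the characteristic function of one
jump. No long-range structure appears on the right, and the narrowing of de
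Gennes~\cite{deGennes} follows. Later times are described in Ref.~\cite{MA} by the
truncations $I_n\le I$ of Mori's continued fraction~\cite{Mori}. Their convergence
is asserted there, and in the application to the Ising adlayer~\cite{MAIsing}, for a
finite range and with no rate. The hop rate is extracted from the data only for
dynamics of gradient type.

The aim of this work is to carry the separation in \eqref{eq:sumrule} to all times,
to say how much static information the decay at a given time requires, and to
remove the gradient condition from the measurement. All three are to hold for the
whole class, at any temperature.

Two kinds of locality estimate are available for such systems. Bounds of
Lieb--Robinson type~\cite{Liggett,Hastings,Poulin} hold in every state, but confine
the influence of a site only to a distance proportional to $t$. The diffusive
distance $\sqrt t$ is reached by the martingale method of Janvresse, Landim, Quastel
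and Yau~\cite{JLQY}, and the quantitative theory of relaxation and transport has
been developed for product measures or under strong
mixing~\cite{CCR,GGM,FGW,GuYang}. Gosset and Huang~\cite{GH} obtained a static
counterpart, a correlation length at most of the order of the inverse square root
of the gap, but a conserved density has no gap. The new step here is that detailed
balance alone turns the first kind of estimate into a Gaussian one, of the form
Carne and Varopoulos found for a single random walk~\cite{Carne,Varopoulos}. The
tool is the maximum principle in complex time, which Coulhon and Sikora~\cite{CS}
used to sharpen Gaussian bounds on heat kernels.

Four results are obtained. Their constants $a$, $\nu$ and $\Lambda$, a length and
two rates defined in Sec.~\ref{sec:class}, depend only on the range and the size of
the jump rates. First, for a finite range,
\begin{equation}
-\partial_tI(\K,t)=\Ge\,[1-f_\K]\,\chi(\K,t),\qquad e^{-\nu t}\le\chi\le1 .
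\label{eq:main}
\end{equation}
Here $\chi$ is the average, over the jump directions, of a matrix which is entire
in $\K$ and whose second derivatives in $\K$ are at most $26\,\ell_t^2$, where
\begin{equation}
\ell_t=a\sqrt{1+12\nu t}.
\label{eq:ell}
\end{equation}
The growth of $\ell_t$ as $\sqrt t$ cannot be improved. Second, for all summable
rates, of finite range or not,
\begin{equation}
0\;\le\;I(\K,t)-I_n(\K,t)\;\le\;4\,\Ge\,[1-f_\K]\;t
\left(\frac{\Lambda t}{1+\Lambda t}\right)^{2n-1}.
\label{eq:rate}
\end{equation}
Third, for a finite range, a second hierarchy of closed forms uses static averages
within a distance of order $ma$ and has an error governed by $\exp(-m^2/12\nu t)$.
The continued fraction needs an order $n\propto m$ to draw on the same region, and
\eqref{eq:rate} then gives $\exp(-{\rm const}\;m/t)$. Fourth, for a finite range the
measured slope differs from its long-wavelength limit by at most $14K^2\ell_t^2$ of
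its initial value, with no gradient condition and even where $F(\mathbf 0)$ is
infinite.

Section~\ref{sec:class} fixes the class. Section~\ref{sec:spread} derives the
Gaussian bound and Sec.~\ref{sec:sum} the extended sum rule.
Section~\ref{sec:spec} treats the two hierarchies, Sec.~\ref{sec:meas} the
measurement, and Sec.~\ref{sec:concl} the questions which remain. The appendix gives
an adlayer of finite range whose relaxation spectrum is unbounded.

\section{The class and the signal}
\label{sec:class}

The lattice is an infinite Bravais lattice in $d$ dimensions, and the hypotheses are
those of Ref.~\cite{MA}.
\begin{enumerate}[label=(H\arabic*),leftmargin=3.2em]
\item The occupations are $n_\R\in\{0,1\}$, with mean $0<\theta<1$, and the
adparticles are conserved.
\item A jump exchanges the occupations of $\R$ and $\R+\Lv$, with $\Lv$ one of $z$
jump vectors.
\item The rates obey detailed balance in the equilibrium state.
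\item The rates and the state are invariant under translations and inversion.
\end{enumerate}
The state need not be unique, ergodic or mixing, and rates may vanish.

One vector is chosen from each pair $\pm\Lv$, and a bond is a pair
$b=(\R,\R+\Lv)$, with midpoint $\x_b$. The exchange on $b$ takes the configuration
$\omega$ to $\omega^b$ at the rate $c_b(\omega)$, which is zero when the two
occupations are equal. Two conditions on the rates are used.

\emph{Finite range.} The rate $c_b$ is at most $w$ and depends only on a finite set
of sites $X_b\supset b$. Two bonds are adjacent when their sets intersect, and $\A$
is the adjacency matrix, with $\A_{bb}=1$. Let $Z$ be its largest row sum and $a$
the largest distance between the midpoints of adjacent bonds. Then $Z\ge z$ and
$a\ge|\Lv|$. Put $\nu=2wZ$. This condition is assumed everywhere except in the
treatment of the continued fraction.

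\emph{Summable rates.} For a finite set of sites $Y$ let
$\sigma_Y=\prod_{\R\in Y}(1-2n_\R)$, and for $\phi=\sum_Y\hat\phi(Y)\sigma_Y$ let
\begin{equation}
\|\phi\|_s=\sum_Y|\hat\phi(Y)|\,e^{s|Y|},\qquad s\ge0 .
\label{eq:norm}
\end{equation}
The rates are summable if $W=\max_b\|c_b\|_1$ is finite, and then $\Lambda=2zW$.
Rates of finite range are summable. The norms \eqref{eq:norm} are submultiplicative,
so Arrhenius rates built on any absolutely summable pair interaction are summable
too. On a surface this includes the dipolar law $R^{-3}$.

Under either condition the process exists, and the processes with finitely many
active bonds converge to it~\cite[Ch.~I.3]{Liggett}. Let
$(\phi,\psi)=\avg{\phi^*\psi}$ be the equilibrium scalar product and $\|\cdot\|$ its
norm. By (H3), minus the generator is
\begin{equation}
H=\sum_bD_b^\dagger D_b,\qquad
(D_b\phi)(\omega)=\sqrt{c_b(\omega)/2}\;\bigl[\phi(\omega^b)-\phi(\omega)\bigr],
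\label{eq:H}
\end{equation}
and $\|D_b\|^2\le2w$ when $c_b\le w$. The exchange frequency and the mean current of
the bond $b=(\R,\R+\Lv)$ are
\begin{equation}
J_b=J_\Lv=\tfrac12\avg{c_b}=\|D_bn_\R\|^2,\qquad
j_b=D_b^\dagger D_bn_\R=c_b\,(n_\R-n_{\R+\Lv}).
\label{eq:J}
\end{equation}
Bonds with $J_b=0$ never act and are omitted. With the sum over the chosen vectors,
the right-hand side of \eqref{eq:sumrule} is
\begin{equation}
\Ge\,[1-f_\K]=\frac4\theta\sum_\Lv J_\Lv\sin^2(\K\cdot\Lv/2).
\label{eq:geom}
\end{equation}

Let $\delta n_\R=n_\R-\theta$, and let $\delta n_\K=\sum e^{i\K\cdot\R}\delta n_\R$
be the density wave in a box of $N$ sites. The signal $I(\K,t)$ is the limit of
$(\delta n_\K,e^{-tH}\delta n_\K)/N\theta$ as the box grows, and $F(\K)=I(\K,0)$. In
terms of the density correlation $G(\R,t)=(\delta n_\R,e^{-tH}\delta n_{\mathbf 0})$,
\begin{equation}
F(\K)-I(\K,t)=\frac1\theta\sum_\R e^{i\K\cdot\R}\bigl[G(\R,0)-G(\R,t)\bigr].
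\label{eq:FI}
\end{equation}
This series will be seen to converge absolutely, so statements about $F-I$ and
$\partial_tI$ hold even where $F$ diverges. Statements about the relaxation spectrum
assume $0<F(\K)<\infty$.

\section{The spreading of the memory}
\label{sec:spread}

The memory of the adlayer is carried by the correlation of the currents. It is
collected in a matrix indexed by bonds, real and symmetric at real times,
\begin{equation}
\Q_{bb'}(t)=\delta_{bb'}-\frac1{\sqrt{J_bJ_{b'}}}\int_0^t\!du\;(j_b,e^{-uH}j_{b'}).
\label{eq:Q}
\end{equation}
The estimates below are first made with the sum in \eqref{eq:H} restricted to a
finite set of bonds $\B$, so that all operators are bounded. They are uniform in
$\B$ and pass to the limit, at complex times by Vitali's theorem.

\subsection*{Complex times}

Let $D$ send $\phi$ to the family $(D_b\phi)_{b\in\B}$, so that $H=D^\dagger D$. Let
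$V$ send a sequence of numbers $(\alpha_b)$ to the family
$(\alpha_bD_bn_\R/\sqrt{J_b})$, with $\R$ the first site of $b$. By \eqref{eq:J},
$V$ is an isometry and $D^\dagger V\alpha=\sum_b\alpha_bj_b/\sqrt{J_b}$. The identity
$e^{-tDD^\dagger}=1-D\int_0^te^{-uH}du\,D^\dagger$ then gives
\begin{equation}
\Q(t)=V^\dagger e^{-tDD^\dagger}V,\qquad
\|\Q(t)\|\le1\quad\text{for }{\rm Re}\,t\ge0 .
\label{eq:half}
\end{equation}
Thus $\Q$ is analytic in the right half-plane, and for real $t$ it is positive and
non-increasing.

If $b$ and $b'$ are not adjacent, $j_{b'}$ does not depend on the sites of $b$.
Otherwise $\|D_bD_{b'}^\dagger\|\le2w$. Hence
\begin{equation}
\|D_bj_{b'}\|\le2w\sqrt{J_{b'}}\,\A_{bb'},\qquad
|(j_b,j_{b'})|\le2w\sqrt{J_bJ_{b'}}\,\A_{bb'} .
\label{eq:local}
\end{equation}
It follows that $V^\dagger DD^\dagger V\le\nu$, and Jensen's inequality gives
\begin{equation}
e^{-\nu t}\le\Q(t)\le1,\qquad t\ge0 .
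\label{eq:bracket}
\end{equation}

\subsection*{Short times}

The next step is the usual commutator argument~\cite{Hastings,Poulin}, made in the
equilibrium norm. Take any bond $b$, in $\B$ or not. The operator $D_b$ commutes with
the part $H'\ge0$ of $H$ formed by the bonds not adjacent to $b$. Therefore
$y_b=D_be^{-tH}\phi$ obeys
\[
\partial_ty_b=-H'y_b-\sum_{b'\in\B}\A_{bb'}\,D_bD_{b'}^\dagger\,y_{b'} .
\]
Since $e^{-tH'}$ is a contraction,
$\|y_b(t)\|\le\|y_b(0)\|+2w\int_0^t\sum_{b'}\A_{bb'}\|y_{b'}(u)\|\,du$. Iteration gives
\begin{equation}
\|D_be^{-tH}\phi\|\le\sum_{b'}(e^{2wt\A})_{bb'}\,\|D_{b'}\phi\| .
\label{eq:LR}
\end{equation}
Take $\phi=j_{b'}$, and use \eqref{eq:local} and $(j_b,\psi)=(D_bn_\R,D_b\psi)$ in
\eqref{eq:Q}. The result is
\begin{equation}
|\Q_{bb'}(t)|\le(e^{2wt\A})_{bb'} .
\label{eq:Qball}
\end{equation}
The rows of $\A^k$ sum to at most $Z^k$, and $k$ steps move a midpoint by at most
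$ka$. So for $\rho>0$
\begin{equation}
\sum_{b:\,|\x_b-\x_{b'}|\ge\rho}|\Q_{bb'}(t)|\le E(\rho/a,\nu t),\qquad
E(m,x)=\sum_{k\ge m}\frac{x^k}{k!},
\label{eq:tail}
\end{equation}
where $k$ runs over non-negative integers.

The density correlation obeys a bound of the same kind. For
$\phi=\sum_\R\varphi_\R n_\R$, with $\varphi$ of finite support, one has
$D\phi=V\alpha$, and so
\begin{equation}
(\phi,He^{-tH}\phi)=\alpha^\dagger\Q(t)\,\alpha,\qquad
\alpha_b=\sqrt{J_b}\,(\varphi_\R-\varphi_{\R+\Lv}).
\label{eq:form}
\end{equation}
In particular $\partial_tG(\R,t)$ is the sum of the terms
$\pm\sqrt{J_bJ_{b'}}\,\Q_{bb'}$ with $\R\in b$ and $\mathbf0\in b'$. There are $z$
such bonds $b'$, each bond $b$ has two ends, and $|\x_b-\x_{b'}|\ge|\R|-a$. Also
$J_b\le w\min(\theta,1-\theta)\le2w\theta(1-\theta)$. Integrating \eqref{eq:tail} in
time, and using $Z\ge z$,
\begin{equation}
\sum_{|\R|\ge\rho}|G(\R,t)-G(\R,0)|
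\le\frac{2z\max J_b}{\nu}\,E(\rho/a,\nu t)
\le2\theta(1-\theta)\,E(\rho/a,\nu t).
\label{eq:Gtail}
\end{equation}
These bounds are ballistic: they say nothing once $\nu t$ exceeds $\rho/a$.

\subsection*{Long times}

Boundedness in the half-plane carries them much further. Let $\psi$ be analytic with
$|\psi|\le1$ for ${\rm Re}\,t>0$, and let $|\psi(t)|\le E(m,\nu t)$ for $t>0$, with
$m>0$. Then
\begin{equation}
|\psi(t)|\;\le\;g(m,t)\equiv\exp\Bigl[-\min\Bigl\{m,\frac{m^2}{12\nu t}\Bigr\}\Bigr]
\qquad\text{for all }t>0 .
\label{eq:key}
\end{equation}
To prove this, note that $E(m,x)\le(ex/m)^m$ for $x\le m$. Hence $|\psi|\le e^{-m}$
on the segment $0<t\le T$, with $T=m/e^2\nu$, which settles these times. In the
half-plane slit along that segment, the function
\[
h(t)=\frac2\pi\,{\rm Re}\,\arcsin(T/t)
\]
is bounded and harmonic. It equals one on the slit and zero on the imaginary axis.
So $\ln|\psi|+mh$ is subharmonic, bounded above, and non-positive on the boundary,
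except possibly at $0$ and $\infty$. By the extended maximum principle it is
non-positive throughout. For real $t>T$ one has $h\ge2T/\pi t$, so that
$\ln|\psi|\le-2m^2/\pi e^2\nu t$. Since $\pi e^2/2<12$, this proves \eqref{eq:key}.

The elements of $\Q$ meet the two conditions by \eqref{eq:half} and \eqref{eq:tail}.
The difference $G(\R,t)-G(\R,0)$, divided by $2\theta(1-\theta)$, meets them by the
Schwarz inequality and \eqref{eq:Gtail}. Therefore
\begin{equation}
|\Q_{bb'}(t)|\le g\Bigl(\frac{|\x_b-\x_{b'}|}a,t\Bigr),\qquad
|G(\R,t)-G(\R,0)|\le2\theta(1-\theta)\,g\Bigl(\frac{|\R|}a,t\Bigr).
\label{eq:gauss}
\end{equation}
The static correlation $G(\R,0)$ may decay as a power, or not at all. Its change in a
time $t$ is nevertheless confined to a distance of order $\ell_t$.

\section{A sum rule at every time}
\label{sec:sum}

The Fourier transform of $\Q$ is a matrix indexed by the jump directions,
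\begin{equation}
\hat\Q_{\Lv\Lv'}(\K,t)=\sum_{b\text{ along }\Lv}\Q_{bb'}(t)\,
e^{-i\K\cdot(\x_b-\x_{b'})},\qquad b'\text{ along }\Lv' .
\label{eq:symbol}
\end{equation}
It is entire in $\K$ by \eqref{eq:tail}. It is even in $\K$ by (H4), since inversion
reverses both currents. For real $\K$ it inherits \eqref{eq:bracket}.

For the density wave,
$\alpha_b=-2i\sqrt{J_\Lv}\,\sin(\K\cdot\Lv/2)\,e^{i\K\cdot\x_b}$ in \eqref{eq:form},
apart from a boundary layer which does not contribute in the limit. With
\eqref{eq:geom},
\begin{equation}
-\partial_tI(\K,t)=\Ge\,[1-f_\K]\,\chi(\K,t),\qquad
\chi(\K,t)=e_\K^\dagger\,\hat\Q(\K,t)\,e_\K ,
\label{eq:all}
\end{equation}
where $e_\K$ is the unit vector with components proportional to
$\sqrt{J_\Lv}\sin(\K\cdot\Lv/2)$. This is \eqref{eq:main}. At $t=0$ the matrix
$\hat\Q$ is the identity and \eqref{eq:sumrule} is recovered. The content of the sum
rule is that $\hat\Q$ does not then depend on $\K$. It remains to find how much
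dependence it can acquire later.

Summing \eqref{eq:gauss} over the bonds would lose a factor $t^{d/2}$. The loss is
avoided by applying \eqref{eq:key} to operators. Let $\M(t)$ be a symmetric,
translation-invariant matrix, indexed by bonds or by sites with positions $\x_p$.
Suppose that it is analytic with $\|\M\|\le1$ for ${\rm Re}\,t>0$, and that it obeys
\eqref{eq:tail}. Fix a time $t_0$ and a unit vector $\uv$, and write
$\ell=\ell_{t_0}$. The tent functions $T_j(s)=\max\{0,1-|s/\ell-j|\}$, with $j$ an
integer, sum to one. They split $\M$ into the parts
\[
\M^j_{pp'}(t)=T_j\bigl(\uv\cdot(\x_p-\x_{p'})\bigr)\,\M_{pp'}(t).
\]
Now $T_0$ is the characteristic function of Fej\'er's probability density. So $\M^j$
is an average over real $v$ of the matrices $e^{-ivj\ell}U_v\M U_v^{-1}$, where the
unitary $U_v$ multiplies by $e^{iv\uv\cdot\x_p}$. Hence $\|\M^j\|\le1$ in the
half-plane.

Put $k=\max\{|j|-1,0\}$. The elements of $\M^j$ vanish at distances below $k\ell$.
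For $k\ge1$ and real $t$, its row and column sums, and with them its norm, are then
at most $E(k\ell/a,\nu t)$. Apply \eqref{eq:key} to its matrix element between any
two unit vectors. Since $\ell^2\ge12a^2\nu t_0$ and $\ell\ge a$,
\begin{equation}
\|\M^j(t_0)\|\le\exp\bigl[-\min\{k\ell/a,\;k^2\}\bigr]\le e^{-k}.
\label{eq:piece}
\end{equation}
The same bound holds for the transform $\hat\M^j(\K,t_0)$ at every real $\K$.

As a function of $\zeta$, $\hat\M^j(\K+\zeta\uv,t_0)$ is entire, of exponential type
at most $(|j|+1)\ell$. A function of type $\tau$ bounded by $C$ on the real axis has
a second derivative bounded there by $\tau^2C$, and is bounded elsewhere by
$Ce^{\tau|{\rm Im}\,\zeta|}$~\cite{Boas}. Summing the first of these bounds over $j$,
\[
\|(\uv\cdot\nabla_\K)^2\hat\M\|\le\ell^2\Bigl[1+2\sum_{k\ge0}(k+2)^2e^{-k}\Bigr]
<26\,\ell^2 .
\]
For the second, take $\zeta=i\kappa$ with $a|\kappa|\le\frac12$, and put
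$y=\ell|\kappa|$. The sum over $j$ is at most
\[
e^y+2e^{2y}\sum_{k\ge0}\bigl(e^{-k/2}+e^{ky-k^2}\bigr)
\le e^y+2e^{2y}\bigl[2.55+(1+\sqrt\pi)\,e^{y^2/4}\bigr]\le12\,e^{2y+y^2/4}.
\]
The choice $\M=\Q$ gives, for every real $\K$, every unit vector $\uv$ and every $t$,
\begin{align}
\|(\uv\cdot\nabla_\K)^2\hat\Q(\K,t)\|&\le26\,\ell_t^2,
\label{eq:smooth}\\
\|\hat\Q(\K+i\kappa\uv,t)\|&\le12\,
\exp\bigl(2\ell_t|\kappa|+\tfrac14\ell_t^2\kappa^2\bigr),
\qquad a|\kappa|\le\tfrac12 .
\label{eq:strip}
\end{align}

Equations \eqref{eq:all}, \eqref{eq:smooth} and \eqref{eq:strip} are the sum rule at
every time. Neither the coverage nor the correlation length appears in the bounds.
Their dependence on time is the best possible. On a chain of unit spacing, simple
exclusion at the rate $w$ has $\hat\Q=\exp[-2wt(1-\cos K)]$. Its second derivative at
$K=0$ has modulus $2wt$, and at $K=i\kappa$ it exceeds $e^{w\kappa^2t}$.

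\emph{Narrowing.} The same argument limits the decay near a peak. Suppose that
$G(\R,0)$ is summable, and let $F_{\max}$ be the maximum of $F$. It is at least the
zone average $1-\theta$. The matrix
$\M_{\R\R'}=[G(\R-\R',0)-G(\R-\R',t)]/2\theta F_{\max}$ has norm at most one in the
half-plane, and obeys \eqref{eq:tail} by \eqref{eq:Gtail}. The second derivative of
$F-I$ along any direction is thus at most $52F_{\max}\ell_t^2$. Taking a second
difference, and using $I\ge0$ at $\K\pm\q$,
\begin{equation}
I(\K,t)\ge F(\K)-\tfrac12\bigl[F(\K+\q)+F(\K-\q)\bigr]-26\,F_{\max}\,q^2\ell_t^2
\qquad\text{for every }\q .
\label{eq:narrow}
\end{equation}
Let $F(\K)=F_{\max}$, and let $F(\K\pm\q)\le F_{\max}/2$ with $1/q=\xi\ge11a$.
Integrating the positive part of \eqref{eq:narrow} shows that the correlation time
$\tau_c=\int_0^\infty I\,dt/F$ is at least $\xi^2/(10^4a^2\nu)$. The original sum rule
gives only $\tau_c\ge F_{\max}/(\Ge[1-f_\K])$, which is weaker at a superlattice peak
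whose height grows more slowly than $\xi^2$. For the spectral gap of Glauber dynamics
the corresponding improvement is due to Masaoka, Soejima and Watanabe~\cite{MSW}.

\section{The relaxation spectrum and two hierarchies}
\label{sec:spec}

The normalized decay is $I/F=\avg{e^{-\lambda t}}_\mu$, with $\mu$ the relaxation
spectrum, a probability measure on $[0,\infty)$ with moments $m_k$ and $m_1=\Omega$.
The closed form $I_n$ replaces $\mu$ by its $n$-point Gauss quadrature $\mu_n$. The
argument of Ref.~\cite{MA} for $I_n\to I$ takes the support of $\mu$ to be bounded
uniformly in the size of the adlayer. Bounded jump rates do not ensure this, because
many jumps can contribute to the rate of one mode. The appendix gives a
counterexample, so a different argument is needed.

\subsection*{The continued fraction}

Here the rates are only assumed summable. The moments are bounded by the method used
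for the short-time series of spin systems~\cite{BR,Parker}. The exchange on $b$
changes $\sigma_Y$ only if $Y$ contains exactly one site of $b$. It then gives
$\sigma_{Y^b}$, where $Y^b$ has that site moved along $b$. There are at most $z|Y|$
such bonds, and $|Y|e^{-\delta|Y|}\le1/e\delta$. Hence, for $0<\delta\le s\le1$,
\begin{equation}
\|H\phi\|_{s-\delta}\le\frac{2zW}{e\delta}\,\|\phi\|_s,\qquad
\sum_b\sup_\omega|\phi(\omega^b)-\phi(\omega)|\le\frac{2z}{e\delta}\,\|\phi\|_\delta .
\label{eq:loss}
\end{equation}
Moreover $\|j_b\|_1\le eW$, and
$|(j_b,\phi)|\le J_b\sup_\omega|\phi(\omega^b)-\phi(\omega)|$. For $k\ge1$ take
$\delta=1/k$, and use the first inequality of \eqref{eq:loss} $k-1$ times and the
second once. With $C_{bb'}=(j_b,H^{k-1}j_{b'})$,
\[
\sum_b\frac{|C_{bb'}|}{J_b}\le e\Bigl(\frac{\Lambda k}{e}\Bigr)^k\le\Lambda^kk!\,.
\]
The matrix $C$ is symmetric, and any numbers $\beta_b$ satisfy
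$2|\beta_b\beta_{b'}|\le|\beta_b|^2J_b/J_{b'}+|\beta_{b'}|^2J_{b'}/J_b$. Therefore
$\beta^\dagger C\beta\le\Lambda^kk!\sum_bJ_b|\beta_b|^2$.

For $\phi=\sum\varphi_\R\delta n_\R$ one has $H\phi=\sum_b\beta_bj_b$, with
$\beta_b=\varphi_\R-\varphi_{\R+\Lv}$. The last inequality then reads
$(\phi,H^{k+1}\phi)\le\Lambda^kk!\,(\phi,H\phi)$. This holds for the density wave in
every box and passes to the limit, so that
\begin{equation}
m_{k+1}\le\Omega\,\Lambda^kk!\,,\qquad
\avg{\lambda e^{\lambda/2\Lambda}}_\mu\le2\Omega .
\label{eq:moments}
\end{equation}
The quadrature is exact up to degree $2n-1$, and underestimates any function whose
derivative of order $2n$ is non-negative on $[0,\infty)$~\cite{Gautschi}. This gives
$I_n\le I$, as in Ref.~\cite{MA}. Applied to each power of $\lambda$, it shows that
$\mu_n$ also obeys \eqref{eq:moments}.

The Laguerre polynomials satisfy $|{\rm L}_k(x)|\le e^{x/2}$ for $x\ge0$, and their
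generating function~\cite{Szego} gives
\[
e^{-\lambda u}=(1-r_u)\sum_{k\ge0}r_u^k\,{\rm L}_k(\lambda/\Lambda),\qquad
r_u=\frac{\Lambda u}{1+\Lambda u}.
\]
Truncation after $k=2n-2$ leaves an error of at most
$r_u^{2n-1}e^{\lambda/2\Lambda}$. Insert the truncated series in
$e^{-\lambda t}=1-\lambda\int_0^te^{-\lambda u}du$. The result is a polynomial $P$ of
degree at most $2n-1$ with
\[
|e^{-\lambda t}-P(\lambda)|\le t\,r_t^{2n-1}\,\lambda e^{\lambda/2\Lambda},
\qquad\lambda\ge0 .
\]
The averages of $P$ over $\mu$ and $\mu_n$ agree, and by \eqref{eq:moments} the
remainder contributes at most $2\Omega t\,r_t^{2n-1}$ to each. Multiplying by $F$ and
using \eqref{eq:sumrule} proves \eqref{eq:rate}.

The continued fraction thus converges geometrically at every time, uniformly over the
zone, and each order now bounds the decay from above as well as from below. The
interaction enters the rate only through $\Lambda$. By Fatou's lemma the correlation
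times of the truncations also converge to $\tau_c$, finite or not.

\subsection*{The cluster forms}

Equation \eqref{eq:rate} calls for an order $n$ proportional to $t$, whose moments
draw on occupations up to a distance proportional to $t$. For a finite range,
\eqref{eq:gauss} suggests that a distance $\ell_t$ should be enough.

For an integer $m\ge1$, let $\B_m(b')$ be the set of bonds fewer than $m$ steps of
adjacency from $b'$. Its size is at most a number $N_m=O(m^d)$. Let $H_m$ be the part
of $H$ formed by these bonds. For $b\in\B_m(b')$ define $\Q^{[m]}_{bb'}$ by
\eqref{eq:Q} with $H_m$ in place of $H$, and set it to zero for other $b$. Put
\begin{equation}
I^{[m]}(\K,t)=F(\K)-\Ge\,[1-f_\K]\int_0^t\!du\;
{\rm Re}\;e_\K^\dagger\,\hat\Q^{[m]}(\K,u)\,e_\K .
\label{eq:cluster}
\end{equation}
On the functions of the occupations of the cluster, $H_m$ is a finite matrix. So
$F-I^{[m]}$ is a finite sum of exponentials and a term affine in $t$, whose
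coefficients are equilibrium averages over those occupations.

The error is first bounded at short times. By Duhamel's formula, followed by
\eqref{eq:LR} for $H_m$ and \eqref{eq:local},
\[
\|(e^{-tH}-e^{-tH_m})j_{b'}\|
\le\sqrt{2w}\int_0^t\!du\sum_{b\notin\B_m(b')}\|D_be^{-uH_m}j_{b'}\|
\le\sqrt{2wJ_{b'}}\;E(m,\nu t).
\]
Since $\|j_b\|^2\le2wJ_b$, each element of $\Q-\Q^{[m]}$ with $b\in\B_m(b')$ is at
most $2w\int_0^tE(m,\nu u)\,du\le E(m,\nu t)$ in modulus. By \eqref{eq:Qball} the
other elements of a row or a column sum to at most $E(m,\nu t)$. Hence
$\|\Q-\Q^{[m]}\|\le(N_m+1)E(m,\nu t)$ for real $t$.

In the half-plane, \eqref{eq:half} applied to the cluster bounds every element of
$\Q^{[m]}$ by one. Each row and column has at most $N_m$ non-zero elements, so
$\|\Q-\Q^{[m]}\|\le N_m+1$. Equation \eqref{eq:key} now gives
$\|\Q-\Q^{[m]}\|\le(N_m+1)\,g(m,t)$. Since $g$ does not decrease with $t$,
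\begin{equation}
|I(\K,t)-I^{[m]}(\K,t)|\le(N_m+1)\,\Ge\,[1-f_\K]\;t\,
\exp\Bigl[-\min\Bigl\{m,\frac{m^2}{12\nu t}\Bigr\}\Bigr].
\label{eq:clustererr}
\end{equation}
At fixed accuracy and long times, $m$ of order $\sqrt{\nu t\ln(\nu t)}$ is
sufficient, at a critical point as at high temperature. Up to that error, the
correlations at larger distances affect the signal only through the additive constant
$F(\K)$.

\section{The measurement}
\label{sec:meas}

As in Ref.~\cite{MA}, the signal is taken in the jump regime, and $f_\K$ is known
from the geometry when the jump vectors are equivalent. By \eqref{eq:all} the slope
of the decay, divided by $1-f_\K$, is $\Ge\chi(\K,t)$.

\emph{The long-wavelength curve.} Fix a direction $\uv$ not orthogonal to every jump,
and let $\K=K\uv$. As $K\to0$, $e_\K$ tends to the unit vector $e_0$ with components
proportional to $\sqrt{J_\Lv}\,\uv\cdot\Lv$. Put
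$\chi_0(t)=e_0^\dagger\hat\Q(\mathbf0,t)e_0$. By \eqref{eq:Q}, $1-\chi_0(t)$ is the
normalized correlation of the total current along $\uv$, integrated up to $t$.

The curve $\chi_0$ starts at one and is non-increasing. Its limit $\chi_\infty$ is the
Green--Kubo expression for the collective correlation
factor~\cite{Spohn,AlaNissila}, which Ref.~\cite{MA} identifies with $1/R(0)$, where
$R=\Omega\tau_c$. For dynamics of gradient type the total current telescopes to zero,
and $\chi_0\equiv1$.

\emph{The error at finite wavevector.} Since $\hat\Q$ is even, \eqref{eq:smooth} gives
$\|\hat\Q(\K,t)-\hat\Q(\mathbf0,t)\|\le13K^2\ell_t^2$. Let $Ka\le1$. Before
normalization, the components of $e_\K$ are those of $e_0$ multiplied by factors
between $1-K^2a^2/24$ and $1$. So $\|e_\K-e_0\|\le K^2a^2/12$, which changes $\chi$ by
at most $K^2a^2/6$. Therefore
\begin{equation}
|\chi(\K,t)-\chi_0(t)|\le14\,K^2\ell_t^2,\qquad Ka\le1 .
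\label{eq:GK}
\end{equation}
The Green--Kubo formula takes $K\to0$ before $t\to\infty$. By \eqref{eq:GK} the two
limits may be taken together, along any path on which $K^2t\to0$. Simple exclusion,
with $\chi=e^{-\Omega t}$ and $\chi_0=1$, shows that this condition cannot be relaxed.

\emph{Use of the data.} The procedure has three steps.
\begin{enumerate}[label=(\roman*),leftmargin=2.6em]
\item \emph{Fix the hop rate.} At any wavevector with $f_\K\ne1$, the quotient
$-\partial_tI/[1-f_\K]$ at an early time $t_1$ lies between $\Ge e^{-\nu t_1}$ and
$\Ge$.
\item \emph{Follow the memory.} At small $K$ the same quotient, divided by $\Ge$,
traces $\chi_0(t)$ within the error \eqref{eq:GK}. Its value at large $t$ and small
$K^2t$ is the correlation factor.
\item \emph{Test the gradient condition.} If $1-\chi$ exceeds $14K^2\ell_t^2$ at some
time and some $K\le1/a$, the dynamics is not of gradient type.
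\end{enumerate}
The data need not be differentiated: $(F-I)/([1-f_\K]t)$ is $\Ge$ times the time
average of $\chi$, and obeys the same bounds with $\chi_0$ replaced by its time
average. Unlike the area under the decay, these quantities require neither a finite
$F(\mathbf0)$ nor a run long enough to contain the slowest mode.

\section{Concluding remarks}
\label{sec:concl}

The sum rule says that at the first instant the decay knows only of single jumps. At
a later time it knows of a region of radius proportional to $\sqrt t$, however far the
equilibrium correlations extend. Locality of the rates gives smallness at short
times, detailed balance gives boundedness at complex times, and the maximum principle
joins the two. The smoothness in the wavevector, the cluster forms and the error of
the measurement all follow from this step. The continued fraction needs only the
factorial bound on the moments, and so converges for interactions of infinite range
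as well.

Four limitations remain. The numerical constants are explicit but generous, so the
bounds fix the scaling of the errors better than their size. The dependence of
\eqref{eq:rate} on time is not shown to be optimal, and the comparison of the two
hierarchies is one of proved bounds. The Gaussian estimates are established only for
a finite range. Finally, no rate is given for the approach of $\chi_0(t)$ to its
limit, and the identification of that limit with $1/R(0)$ is not reproved here. Both
concern the hydrodynamic regime, and none of the inequalities above depends on them.

\appendix
\section{An unbounded spectrum}

Take a chain of unit spacing at $\theta=\frac12$, with all configurations equally
likely. Let unequal occupations on $b=(x,x+1)$ be exchanged at the rate
$1-\epsilon\sigma_{x-1}\sigma_{x+2}$, with $0<\epsilon<1$. This adlayer satisfies
(H1)--(H4) and has a finite range. The functions
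$s_Y=(-1)^{\sum_{x\in Y}x}\,\sigma_Y$ are orthonormal.

Let $\partial Y$ be the set of bonds with exactly one site in $Y$, and let
$p_b=\{x-1,x+2\}$. Moving one site of $Y$ along a bond changes the parity of
$\sum_{x\in Y}x$. So does the symmetric difference with $p_b$. Hence
\[
Hs_Y=\sum_{b\in\partial Y}\bigl[\,s_Y+s_{Y^b}+\epsilon\,s_{Y\triangle p_b}
+\epsilon\,s_{Y^b\triangle p_b}\,\bigr].
\]
Every matrix element is non-negative, and the diagonal element is at least
$|\partial Y|$.

The second term connects all sets of equal size, and the third adds two sites beside
a sufficiently isolated one. Every set $Y$ of odd size therefore has
$(s_Y,H^ps_{\{0\}})>0$ for some $p$. At $K=\pi$ the density wave is proportional to
$\sum_xs_{\{x\}}$, so for $n\ge2p$
\[
m_n=\sum_x(s_{\{x\}},H^ns_{\{0\}})\ge(s_Y,H^ps_{\{0\}})^2\,|\partial Y|^{\,n-2p}.
\]
If $Y$ consists of $k$ mutually non-neighbouring sites, with $k$ odd, then
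$\liminf m_n^{1/n}\ge2k$. Since $k$ is arbitrary, the spectrum is unbounded. On a large
ring with an even number $N$ of sites, the same argument shows that the density wave
has non-zero weight on a rate of at least $N-2$.

\end{document}
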